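\documentclass{amsart}
\usepackage{amssymb,latexsym,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ddb}{\sqrt{-1}\partial\bar{\partial}}
\newcommand{\e}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\heat}{(\partial_t-\Delta)}
\newcommand*{\QEDB}{\hfill\ensuremath{\square}\medskip}

\begin{document}
\title[The conical K\"ahler-Ricci flow from weak data]{A short construction of the conical K\"ahler-Ricci flow from weak initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Liu-Zhang's theorem that the conical K\"ahler-Ricci flow on a Fano manifold has a unique long-time solution for initial data with $L^p$ density, $p>1$. The comparison with the model cone metric comes from the Bochner formula on the logarithmic tangent bundle, and the curvature of the model metric is never used. We also deduce their convergence theorem without Perelman's estimates.
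\end{abstract}

\maketitle

\section{Introduction}

The conical K\"ahler-Ricci flow is the parabolic counterpart of the equation for K\"ahler-Einstein metrics with cone singularities along a divisor \cite{Do,JMR,CGP,GP}. For initial metrics that are already conical, Chen-Wang \cite{CW} constructed it for a short time, and Y.Q. Wang \cite{W} and Liu-Zhang \cite{LZ1} for all time. In \cite{LZ2}, Liu-Zhang showed that the flow can start from a current whose volume form only has an $L^p$ density, and that it becomes conical at once. Liu-Zhang-Zhang \cite{LZZ} later treated currents with zero Lelong numbers, and Guedj-Lu-Zeriahi \cite{GLZ} developed a theory of pluripotential solutions. Here we give a new proof of the results of \cite{LZ2}.

Let $M$ be a Fano manifold of dimension $n$, let $\omega_0\in c_1(M)$ be a K\"ahler metric, and write $\omega_\varphi=\omega_0+\ddb\varphi$. Let $D\in|-\lambda K_M|$ be a smooth divisor with defining section $s$. Choose a Hermitian metric $h$ on $\mathcal O(D)$ with curvature $\lambda\omega_0$ and $|s|=|s|_h\le1$. Factors of $2\pi$ are absorbed in $c_1(M)$ and $[D]$, so that $\ddb\log|s|^2=[D]-\lambda\omega_0$. Fix $\beta\in(0,1)$ and put $\mu=1-(1-\beta)\lambda$. For a small $k>0$, the model cone metric is
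\[
\omega_\beta=\omega_0+k\ddb|s|^{2\beta}.
\]
The conical K\"ahler-Ricci flow starting from a current $\hat\omega=\omega_{\varphi_0}$ is
\begin{equation}\label{CKRF}
\partial_t\omega(t)=-\Ric(\omega(t))+\mu\omega(t)+(1-\beta)[D],\qquad \omega(0)=\hat\omega .
\end{equation}
We use the notion of solution of \cite{LZ2}.

\begin{defi}\label{def}
A family $\omega(t)$ is a long-time solution of $(\ref{CKRF})$ if the following hold for all $0<\delta<T<\infty$.
\begin{enumerate}
\item $C^{-1}\omega_\beta\le\omega(t)\le C\omega_\beta$ on $[\delta,T]\times(M\setminus D)$, for some $C=C(\delta,T)$.
\item The equation holds classically on $(0,\infty)\times(M\setminus D)$.
\item The equation holds between currents on $(0,\infty)\times M$.
\item $\omega(t)=\omega_{\varphi(t)}$, where $\varphi$ is continuous on $[0,\infty)\times M$, smooth on $(0,\infty)\times(M\setminus D)$, and $\varphi(t)\to\varphi_0$ uniformly as $t\to0$.
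\item For $t\in[\delta,T]$, $\varphi(t)$ is $C^\alpha$ on $(M,\omega_0)$ for some $\alpha\in(0,1)$, and $\dot\varphi=\partial_t\varphi$ is bounded on $[\delta,T]\times(M\setminus D)$.
\end{enumerate}
\end{defi}

\begin{thm}\label{main}
Let $\hat\omega\in c_1(M)$ be a closed positive current such that $\int_M\hat\omega^n=\int_M\omega_0^n$ and $\hat\omega^n/\omega_0^n\in L^p(M,\omega_0^n)$ for some $p>1$. For every $\beta\in(0,1)$, the flow $(\ref{CKRF})$ has exactly one long-time solution.
\end{thm}

The potential $\varphi_0$ of such a current is continuous, by the theorems of Ko\l odziej \cite{K} and Dinew \cite{Di}. As in \cite{LZ2}, this is the starting point. It is the only property of $\hat\omega$ that we use.

The main difficulty is condition (1). The curvature of $\omega_\beta$ is in general unbounded, and we know of three ways around this. Guenancia-P\u aun \cite{GP} compute the curvature of a smoothing of $\omega_\beta$ and cancel its unbounded part with an auxiliary function. This is the method of \cite{W,LZ1,LZ2}. Jeffres-Mazzeo-Rubinstein \cite{JMR} use the Chern-Lu inequality and an upper bound for the bisectional curvature of $\omega_\beta$. Shen \cite{Sh} constructed smoothings that keep this bound, and applied them to the flow. The third way, due to Yao \cite{Yao} for the elliptic equation, is the closest to ours. He combines a lower bound $\omega\ge c\,\omega_0$, an upper bound along $D$, and the known size of the volume form. His bound along $D$ requires a change of the cone angle, auxiliary functions, a uniform Sobolev inequality and a local Moser iteration.

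We follow Yao's outline, and observe that the bound along $D$ is no harder than the Schwarz lemma. The usual smoothing of $[D]$ is uniformly bounded on the logarithmic tangent bundle $T_M(-\log D)$. So one Bochner formula applies to both maps
\[
T_M(-\log D)\longrightarrow (T_M,\omega(t))\longrightarrow (T_M,\omega_0),
\]
and besides the Ricci term, which the flow cancels, it involves only the curvature of two fixed smooth bundles. One maximum principle then bounds these two maps and $\pm\dot\varphi$, and Cramer's rule gives (1). The rest of the proof is also shorter than in \cite{LZ2}. We take one limit instead of two, and we need no stability theorem for the Monge-Amp\`ere equation. A single time-independent barrier gives both the $C^0$ bound and the continuity at $t=0$. For Theorem \ref{main} we quote, apart from the continuity of $\varphi_0$, only classical results that involve no cone singularities.

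The same estimates give the convergence theorem of \cite{LZ2}.

\begin{thm}\label{conv}
Suppose that $\lambda>0$, that no nonzero holomorphic vector field on $M$ is tangent to $D$, and that there is a conical K\"ahler-Einstein metric $\omega_{KE}\in c_1(M)$ with angle $2\pi\beta$ along $D$. Then, as $t\to\infty$, the solution in Theorem \ref{main} tends to $\omega_{KE}$ in $C^\infty_{loc}(M\setminus D)$ and as a current on $M$.
\end{thm}

Like \cite{LZ2}, we use Tian-Zhu's Moser-Trudinger inequality \cite{TZ} and Berndtsson's uniqueness theorem \cite{Be}. In place of the uniform Perelman estimates of \cite{LZ1}, we restart the flow at late times and use its smoothing property. Guedj-Zeriahi \cite{GZ} suggested using smoothing to study the long-time behaviour of the flow. Weak convergence without Perelman's estimates goes back to \cite{BBEGZ}.

Section 2 contains the estimates for the smooth approximating flows. Theorem \ref{main} is proved in Section 3, and Theorem \ref{conv} in Section 4.

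\section{Uniform estimates along the twisted K\"ahler-Ricci flows}

For $\e\in[0,1]$ put $\rho=\e+|s|^2$. Let $F_0$ be a smooth function with $\ddb F_0=\omega_0-\Ric(\omega_0)$, and define
\[
P_\e\varphi=\dot\varphi-\log\frac{\omega_\varphi^n}{\omega_0^n}-\mu\varphi-F_0-(1-\beta)\log\rho .
\]
Applying $\ddb$ gives
\begin{equation}\label{ddbP}
\ddb P_\e\varphi=\partial_t\omega_\varphi+\Ric(\omega_\varphi)-\mu\omega_\varphi-\theta_\e,
\end{equation}
where $\theta_\e=(1-\beta)(\lambda\omega_0+\ddb\log\rho)$. Note that $\theta_0=(1-\beta)[D]$. We use three classical results.

\begin{enumerate}
\item[(A)] A continuous $\omega_0$-psh function is a uniform limit of smooth K\"ahler potentials (see \cite{BK}, together with Dini's theorem).
\item[(B)] For $f\in C^\infty(M)$, the equation $\dot\varphi=\log(\omega_\varphi^n/\omega_0^n)+\mu\varphi+f$ has a smooth solution on $[0,\infty)\times M$ starting from any smooth K\"ahler potential (\cite{Cao}; see also \cite{BG}).
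\item[(C)] Let $u$ be a smooth solution of $\dot u=\log\det(u_{i\bar j})+\mu u+f(z)$ on $[t_0,t_1]\times B$, with $B\subset\mathbb C^n$ a ball. Suppose $|u|\le K$ and $K^{-1}I\le(u_{i\bar j})\le KI$. For $t_0'>t_0$ and $B'\Subset B$, every derivative of $u$ is bounded on $[t_0',t_1]\times B'$ in terms of $K$, $\mu$, the domains and the $C^l$ norms of $f$.
\end{enumerate}
Statement (C) is the parabolic Evans-Krylov and Schauder theory; see \cite{BG}. The substitution $\tilde u=e^{-\mu t}u$, $d\tilde t=e^{-\mu t}dt$ removes the term $\mu u$.

Let $\varphi_0$ be any continuous $\omega_0$-psh function. For $\e\in(0,1]$, choose a smooth K\"ahler potential $\varphi_{0,\e}$ with $|\varphi_{0,\e}-\varphi_0|\le\e$, and let $\varphi_\e$ be the smooth solution of
\[
P_\e\varphi_\e=0,\qquad \varphi_\e(0)=\varphi_{0,\e}.
\]
Fix $T>0$. In this section $C$ denotes constants that depend only on the background data, on $T$, and on an upper bound for $\|\varphi_0\|_{L^\infty}$. In particular they do not depend on $\e$. We write $a\approx b$ for $C^{-1}b\le a\le Cb$.

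Cover $M$ by finitely many coordinate polydiscs, whose halves still cover $M$ and whose coordinates extend past their closures. We arrange that in each of them either $D=\{z_n=0\}$, or the closure misses $D$. The holomorphic vector fields tangent to $D$ are the sections of a holomorphic vector bundle $\mathcal T=T_M(-\log D)$. In a chart meeting $D$ it has the frame
\[
\partial_1,\ \dots,\ \partial_{n-1},\ z_n\partial_n ,
\]
and away from $D$ it equals $T_M$. Let $\iota:\mathcal T\to T_M$ be the natural map, and fix a smooth Hermitian metric on $\mathcal T$. Finally put
\[
\psi_\e=k\rho^\beta,\qquad \omega_{\beta,\e}=\omega_0+\ddb\psi_\e ,
\]
so that $\omega_{\beta,0}=\omega_\beta$.

\begin{lem}\label{ref}
Let $k$ be small and $\e\in(0,1]$. In each chart,
\begin{equation}\label{model}
\omega_{\beta,\e}\approx\sqrt{-1}\Big(\sum_{j<n}dz_j\wedge d\bar z_j+\rho^{\beta-1}dz_n\wedge d\bar z_n\Big).
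\end{equation}
In particular $\omega_0\le C\omega_{\beta,\e}$ and $\omega_{\beta,\e}^n\approx\rho^{\beta-1}\omega_0^n$. The same holds on $M\setminus D$ for $\e=0$. Moreover $\theta_\e\ge0$, and for $X\in\mathcal T$,
\begin{equation}\label{tang}
\omega_{\beta,\e}(\iota X,\overline{\iota X})+\theta_\e(\iota X,\overline{\iota X})\le C|X|^2 .
\end{equation}
\end{lem}

\noindent{\bf Proof:}\ \ Let $\nabla$ be the Chern connection of $h$, and let $\Xi=\sqrt{-1}\langle\nabla s,\nabla s\rangle\ge0$. For a function $f$ of one variable,
\[
\ddb f(|s|^2)=(f'+|s|^2f'')\,\Xi-\lambda|s|^2f'\,\omega_0 .
\]
Hence
\begin{align*}
\omega_{\beta,\e}&=(1-k\lambda\beta|s|^2\rho^{\beta-1})\,\omega_0+k\beta(\e+\beta|s|^2)\rho^{\beta-2}\,\Xi,\\
\theta_\e&=(1-\beta)\big(\lambda\e\rho^{-1}\omega_0+\e\rho^{-2}\,\Xi\big)\ge0 .
\end{align*}
Since $|s|^2\rho^{\beta-1}\le2$, for small $k$ we get $\omega_{\beta,\e}\approx\omega_0+\rho^{\beta-1}\Xi$. In a chart meeting $D$, and in a suitable frame of $\mathcal O(D)$, we have $\nabla s=dz_n+z_n\gamma$ with $\gamma$ a smooth $(1,0)$-form. Using $|s|^2\rho^{\beta-1}\le2$ again gives (\ref{model}). The same expression gives $\Xi(\iota X,\overline{\iota X})\le C|s|^2|X|^2$, and (\ref{tang}) follows because $\e|s|^2\le\rho^2$. In the other charts $\rho\approx1$, and both claims are clear.\QEDB

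The next lemma serves for all our barrier arguments, including uniqueness. The use of $\log|s|^2$ in its proof goes back to Tsuji \cite{Ts}.

\begin{lem}\label{comp}
Let $\e\in[0,1]$, and let $v,w$ be continuous on $[t_0,t_1]\times M$ and smooth on $(t_0,t_1]\times(M\setminus D)$. Suppose that on the latter set
\[
\omega_v>0,\qquad \omega_w\ge c\,\omega_0,\qquad P_\e v-P_\e w\le f(t),
\]
where $c>0$, and $f$ is continuous and integrable on $(t_0,t_1]$. Then
\[
e^{-\mu t_1}\sup_M(v-w)(t_1)\le e^{-\mu t_0}\sup_M(v-w)(t_0)+\int_{t_0}^{t_1}e^{-\mu t}f(t)\,dt .
\]
\end{lem}

\noindent{\bf Proof:}\ \ Let $\Delta=\tr_{\omega_w}\ddb$. By concavity, $\log(\omega_v^n/\omega_w^n)\le\Delta(v-w)$. So the function $u=e^{-\mu t}(v-w)-\int_{t_0}^te^{-\mu r}f(r)\,dr$ satisfies $\heat u\le0$ off $D$. There we also have $-\Delta\log|s|^2\le n\lambda/c$. Thus for $a>0$ the function
\[
u_a=u+a\log|s|^2-a(1+n\lambda/c)(t-t_0)
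\]
satisfies $\heat u_a<0$ and tends to $-\infty$ along $D$. Its maximum is therefore attained at time $t_0$. Let $a\to0$.\QEDB

\begin{pro}\label{C0}
On $[0,T]\times M$ we have $|\varphi_\e|\le C$. For each $\eta\in(0,1]$ there is a constant $C_\eta$, which may also depend on $\varphi_{0,\eta}$, such that
\begin{equation}\label{initial}
|\varphi_\e(t)-\varphi_0|\le C\eta+C_\eta t\qquad\text{for all }0<\e\le\eta .
\end{equation}
\end{pro}

\noindent{\bf Proof:}\ \ Let $w=(1-\eta)\varphi_{0,\eta}+\eta\psi_\e$, which does not depend on $t$. Then $|w-\varphi_0|\le C\eta$. By Lemma \ref{ref}, $\eta\,\omega_{\beta,\e}\le\omega_w\le C_\eta\,\omega_{\beta,\e}$, and hence $|P_\e w|\le C_\eta$. Applying Lemma \ref{comp} to $\varphi_\e$ and $w$ in both orders gives
\[
|\varphi_\e(t)-w|\le e^{|\mu|T}(C\eta+C_\eta t).
\]
This proves (\ref{initial}). For $\eta=1$ we have $w=\psi_\e$ and $|P_\e w|\le C$, which gives the first claim.\QEDB

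We turn to the second order estimate. Until the end of Proposition \ref{C2}, fix $\e>0$ and write $\varphi=\varphi_\e$, $\omega=\omega_{\varphi}$ and $\Delta=\tr_\omega\ddb$. Let $\kappa_1,\dots,\kappa_n$ be the eigenvalues of $\omega$ with respect to $\omega_{\beta,\e}$, and put
\[
N=\sum_{i=1}^n\big(\kappa_i^{-1}+|\log\kappa_i|\big)\ge n .
\]
Lemma \ref{ref}, Proposition \ref{C0} and the equation $P_\e\varphi=0$ give
\begin{equation}\label{vol}
\tr_\omega\omega_0\le CN,\qquad \Big|\dot\varphi-\sum_i\log\kappa_i\Big|\le C .
\end{equation}
The test function in the next lemma is of the kind used by Song-Tian \cite{ST}.

\begin{lem}\label{max}
Let $u\in C^\infty([0,T]\times M)$ satisfy $u\le CN$ and $\heat u\le CN$. Then $tu\le C$.
\end{lem}

\noindent{\bf Proof:}\ \ For $x>0$ we have $x^{-1}+\log x\ge\frac13(x^{-1}+|\log x|)$, because $y\ge2\log y$ for $y\ge1$. Hence by (\ref{vol}),
\[
\heat(\varphi-\psi_\e)=\dot\varphi-n+\sum_i\kappa_i^{-1}\ge\frac N3-C .
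\]
So for a large uniform constant $A$, the function $H=tu-A(\varphi-\psi_\e)$ satisfies $\heat H\le-N+C$. If $H$ attains its maximum at a point with $t>0$, then $N\le C$ and so $u\le C$ at that point. Since $\varphi-\psi_\e$ is bounded, $H\le C$ there. Also $H\le C$ at $t=0$. Thus $H\le C$ everywhere.\QEDB

\begin{lem}\label{boch}
Let $W$ be a fixed Hermitian holomorphic vector bundle on $M$. Let $\sigma$ be a holomorphic section of $T_M\otimes W$ (upper sign) or of $T^*_M\otimes W$ (lower sign), with norm defined by $\omega(t)$ and the metric of $W$. Then
\[
\heat\log(1+|\sigma|^2)\le\pm\frac{\theta_\e(\sigma,\sigma)}{1+|\sigma|^2}+|\mu|+C_W\tr_\omega\omega_0 .
\]
Here a real $(1,1)$-form is evaluated on the first factor of $\sigma$, raising the index by $\omega$ in the cotangent case, and the $W$ factors are contracted by the metric of $W$.
\end{lem}

\noindent{\bf Proof:}\ \ Let $\Theta_W$ be the curvature of $W$. Equation (\ref{ddbP}) and the Bochner formula give
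\begin{align*}
\partial_t|\sigma|^2&=\pm(-\Ric(\omega)+\mu\omega+\theta_\e)(\sigma,\sigma),\\
\Delta|\sigma|^2&=|\nabla\sigma|^2\mp\Ric(\omega)(\sigma,\sigma)-\langle(\tr_\omega\Theta_W)\sigma,\sigma\rangle .
\end{align*}
The Ricci terms cancel in the difference. Since $\Theta_W$ is a fixed smooth form, $|\tr_\omega\Theta_W|\le C_W\tr_\omega\omega_0$. Finally,
\[
\heat\log(1+|\sigma|^2)=\frac{\heat|\sigma|^2}{1+|\sigma|^2}+\frac{\big|\partial|\sigma|^2\big|^2}{(1+|\sigma|^2)^2},
\]
and the last term is at most $|\nabla\sigma|^2/(1+|\sigma|^2)$ by the Cauchy-Schwarz inequality.\QEDB

\begin{pro}\label{C2}
On $(0,T]\times M$,
\[
|\dot\varphi|\le\frac Ct,\qquad e^{-C/t}\omega_{\beta,\e}\le\omega\le e^{C/t}\omega_{\beta,\e}.
\]
\end{pro}

\noindent{\bf Proof:}\ \ We check the hypotheses of Lemma \ref{max} for four functions.

First take $u=\pm\dot\varphi$. Differentiating the equation gives $\heat\dot\varphi=\mu\dot\varphi$, and $|\dot\varphi|\le CN$ by (\ref{vol}).

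Next take $u=\log(1+\tr_\omega\omega_0)$, so that $u\le CN$. We have $\tr_\omega\omega_0=|\sigma|^2$, where $\sigma$ is the identity section of $T_M^*\otimes W$ and $W=(T_M,\omega_0)$. Since $\theta_\e\ge0$, Lemma \ref{boch} gives $\heat u\le CN$. This is the usual parabolic Schwarz lemma.

Last take $u=\log(1+|\iota|^2)$, viewing $\iota$ as a section of $T_M\otimes\mathcal T^*$. If $X_1,\dots,X_n$ is a unitary frame of $\mathcal T$, then (\ref{tang}) gives
\begin{align*}
|\iota|^2&=\sum_a\omega(\iota X_a,\overline{\iota X_a})\le C\max_i\kappa_i\le Ce^N,\\
\theta_\e(\iota,\iota)&=\sum_a\theta_\e(\iota X_a,\overline{\iota X_a})\le C .
\end{align*}
The first line shows $u\le CN$. The second line and Lemma \ref{boch} show $\heat u\le CN$.

By Lemma \ref{max}, all four functions are at most $C/t$. In a chart, write $\omega=\sqrt{-1}g_{i\bar j}dz_i\wedge d\bar z_j$. Since $\partial_1,\dots,\partial_{n-1}$ are sections of $\mathcal T$, the bounds just obtained imply
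\[
g^{j\bar j}\le e^{C/t}\ \text{ and }\ g_{j\bar j}\le e^{C/t}\ \text{ for }j<n,\qquad \det g\ge e^{-C/t}\rho^{\beta-1}.
\]
By Cramer's rule and Hadamard's inequality,
\[
g^{n\bar n}=\frac{\det(g_{i\bar j})_{i,j<n}}{\det g}\le\frac{g_{1\bar1}\cdots g_{n-1\,\overline{n-1}}}{\det g}\le e^{C/t}\rho^{1-\beta}.
\]
Now (\ref{model}) gives
\[
\sum_i\kappa_i^{-1}=\tr_\omega\omega_{\beta,\e}\le C\Big(\sum_{j<n}g^{j\bar j}+\rho^{\beta-1}g^{n\bar n}\Big)\le e^{C/t}.
\]
So each $\kappa_i$ is at least $e^{-C/t}$. Their product is at most $e^{C/t}$ by (\ref{vol}), so each is also at most $e^{C/t}$, after enlarging $C$.\QEDB

\begin{pro}\label{high}
There is $\alpha\in(0,1)$ with the following property. For $0<\delta<T$, $l\in\mathbb N$ and $K\Subset M\setminus D$,
\[
\|\varphi_\e\|_{C^\alpha([\delta,T]\times M)}\le C_\delta,\qquad \|\varphi_\e\|_{C^l([\delta,T]\times K)}\le C_{\delta,l,K}.
\]
Apart from their subscripts, these constants depend only on the same data as $C$.
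\end{pro}

\noindent{\bf Proof:}\ \ The second bound follows from Propositions \ref{C0} and \ref{C2} and from (C), applied on $[\delta/2,T]$ in balls that stay away from $D$.

For the first, fix $q$ with $1<q<\min\{2,(1-\beta)^{-1}\}$. By Proposition \ref{C2} and (\ref{model}), in each chart and for $t\in[\delta,T]$,
\[
|(\varphi_\e)_{j\bar j}|\le C_\delta\quad(j<n),\qquad |(\varphi_\e)_{n\bar n}|\le C_\delta|z_n|^{2\beta-2}.
\]
So on every disc parallel to a coordinate axis, $\varphi_\e(t)$ is bounded and its Laplacian is bounded in $L^q$. In real dimension two, $W^{2,q}\subset C^{\alpha}$ with $\alpha=2-2/q$. By the interior $W^{2,q}$ estimate, $\varphi_\e(t)$ is uniformly $C^\alpha$ in each variable separately on the half polydisc, and hence jointly. The bound on $\dot\varphi_\e$ controls the time direction.\QEDB

\section{The long-time existence and uniqueness of the conical K\"ahler-Ricci flow}

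The two theorems of this section together prove Theorem \ref{main}.

\begin{thm}\label{exist}
For every continuous $\omega_0$-psh function $\varphi_0$, the flow $(\ref{CKRF})$ has a long-time solution $\omega_{\varphi(t)}$. Its potential satisfies $P_0\varphi=0$ off $D$, and the estimates of Propositions \ref{C0}, \ref{C2} and \ref{high} with $\e=0$, those of Proposition \ref{C2} being understood on $M\setminus D$.
\end{thm}

\noindent{\bf Proof:}\ \ By Proposition \ref{high} and a diagonal argument, there is a sequence $\e_i\to0$ along which $\varphi_{\e_i}$ converges to a function $\varphi$, locally uniformly on $(0,\infty)\times M$ and in $C^\infty_{loc}$ off $D$. Each $\varphi(t)$ is $\omega_0$-psh, the equation $P_0\varphi=0$ holds off $D$, and all the estimates pass to the limit. This gives conditions (1), (2) and (5) of Definition \ref{def}. By (\ref{initial}),
\[
\limsup_{t\to0}\|\varphi(t)-\varphi_0\|_{L^\infty}\le C\eta\qquad\text{for every }\eta\in(0,1],
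\]
which gives (4).

Every term of $P_0\varphi$ is locally integrable on $(0,\infty)\times M$, since $\log(\omega_\varphi^n/\omega_0^n)+(1-\beta)\log|s|^2$ is locally bounded. As $\varphi$ is locally uniformly Lipschitz in $t$, $\dot\varphi$ is also its distributional derivative. So $P_0\varphi=0$ as a distribution. The Ricci current is $\Ric(\omega_0)-\ddb\log(\omega_\varphi^n/\omega_0^n)$ by definition, so applying $\ddb$ as in (\ref{ddbP}) gives (3).\QEDB

For uniqueness we compare oscillations, as in \cite{ST,LZ2}.

\begin{thm}\label{unique}
Any long-time solution $\omega_{\tilde\varphi(t)}$ of $(\ref{CKRF})$ equals $\omega_{\varphi(t)}$. If moreover $P_0\tilde\varphi=0$ and $\tilde\varphi(0)=\varphi_0$, then $\tilde\varphi=\varphi$.
\end{thm}

\noindent{\bf Proof:}\ \ For fixed $t>0$, the function $P_0\tilde\varphi$ is pluriharmonic on $M\setminus D$ by (\ref{ddbP}) and condition (2). It is bounded by conditions (1), (4) and (5). It therefore extends to a psh function on $M$, and so it is constant. Thus $P_0\tilde\varphi=f(t)$ with $f$ smooth on $(0,\infty)$.

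By condition (1), Lemma \ref{comp} applies on $[\delta,t]$ to $(\tilde\varphi,\varphi)$ with $f$, and to $(\varphi,\tilde\varphi)$ with $-f$. When we add the two inequalities, the integrals cancel, and we get
\[
e^{-\mu t}\osc_M(\tilde\varphi-\varphi)(t)\le e^{-\mu\delta}\osc_M(\tilde\varphi-\varphi)(\delta).
\]
The right side tends to $0$ as $\delta\to0$, by condition (4). So $\tilde\varphi-\varphi$ depends only on $t$, which is the first claim. If $f=0$ and $\tilde\varphi(0)=\varphi_0$, letting $\delta\to0$ in the two inequalities separately gives $\tilde\varphi=\varphi$.\QEDB

\section{The convergence of the conical K\"ahler-Ricci flow}

Assume the hypotheses of Theorem \ref{conv}. Let $V=\int_M\omega_0^n$, and normalize $F_0$ so that $\nu=V^{-1}e^{-F_0}|s|^{2\beta-2}\omega_0^n$ is a probability measure. For a bounded $\omega_0$-psh function $\phi$, the Monge-Amp\`ere energy and the Ding functional are
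\[
E(\phi)=\frac1{(n+1)V}\sum_{j=0}^n\int_M\phi\,\omega_\phi^j\wedge\omega_0^{n-j},\qquad
\mathcal F(\phi)=-E(\phi)-\frac1\mu\log\int_Me^{-\mu\phi}d\nu .
\]
When $\mu=0$, the last term, with its sign, means $\int_M\phi\,d\nu$. Adding a constant to $\phi$ does not change $\mathcal F$. Recall from \cite{GZb} that $\omega_\phi^n$ puts no mass on $D$, and that
\begin{equation}\label{energy}
\frac1V\int_M(\phi'-\phi)\,\omega_{\phi'}^n\le E(\phi')-E(\phi)\le\frac1V\int_M(\phi'-\phi)\,\omega_\phi^n .
\end{equation}
We quote four results, none of which concerns the flow.

\begin{enumerate}
\item[(D)] If $\mu>0$, there are $\gamma,C>0$ such that $\mathcal F(\phi)\ge\gamma J(\phi)-C$ for all smooth K\"ahler potentials $\phi$. Here $J(\phi)=V^{-1}\int_M\phi\,\omega_0^n-E(\phi)$. This is the inequality of \cite{TZ}.
\item[(E)] The current $\omega_{KE}$ is the only $\omega_\phi$ with $\phi$ bounded and $\omega_0$-psh such that
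\[
V^{-1}\omega_\phi^n=\frac{e^{-\mu\phi}\,\nu}{\int_Me^{-\mu\phi}d\nu}.
\]
See \cite{Be,BBEGZ} for $\mu>0$ and \cite{GZb} for $\mu\le0$.
\item[(F)] For all $B,r>0$, the integrals $\int_Me^{-r\phi}\omega_0^n$ are uniformly bounded over the bounded $\omega_0$-psh functions with $\sup_M\phi=0$ and $E(\phi)\ge-B$. This is the uniform Skoda theorem; see \cite{BBEGZ,GZb}.
\item[(G)] If $G>0$ is smooth and $\int_MG\,\omega_0^n=V$, there is a smooth K\"ahler potential $u$ with $\omega_u^n=G\omega_0^n$ and $\sup_Mu=0$ \cite{Yau}. For each $q>1$, $\|u\|_{L^\infty}$ is bounded in terms of $q$ and $\|G\|_{L^q}$ \cite{K}.
\end{enumerate}

The $\omega_0$-psh functions with supremum $0$ are bounded in every $L^r$. It follows that there are $\gamma,C>0$ such that
\begin{equation}\label{coer}
\mathcal F(\phi)\ge-\gamma E(\phi)-C\ge-C
\end{equation}
for all continuous $\omega_0$-psh $\phi$ with $\sup_M\phi=0$. For $\mu>0$ this follows from (D), since by (A) and (\ref{energy}) we may pass to continuous potentials. For $\mu\le0$, Jensen's and H\"older's inequalities give $\mathcal F(\phi)+E(\phi)\ge\int_M\phi\,d\nu\ge-C$.

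The next lemma turns an energy bound into a $C^0$ bound in unit time. The subsolution is adapted from \cite[Lemma 2.9]{GZ}.

\begin{lem}\label{smooth}
Let $\varphi_0$ be continuous and $\omega_0$-psh, with $\sup_M\varphi_0=0$ and $E(\varphi_0)\ge-B$. Then the potential in Theorem \ref{exist} satisfies $|\varphi(1)|\le C$, where $C$ depends only on $B$ and the background data.
\end{lem}

\noindent{\bf Proof:}\ \ In this proof $C$ depends only on $B$ and the background data. It suffices to bound $\varphi_\e(1)$. Write $\phi=\varphi_{0,\e}$, so that $\phi\le1$. Since $|P_\e\psi_\e|\le C$, Lemma \ref{comp} applied to $(\varphi_\e,\psi_\e)$ gives $\varphi_\e(1)\le C$.

The function $G=e^{-(1+|\mu|)\phi-F_0}\rho^{\beta-1}$ is at least $C^{-1}$. By (F) and H\"older's inequality, $\|G\|_{L^q}\le C$ for a fixed $q\in(1,(1-\beta)^{-1})$. By (G) there are a smooth K\"ahler potential $u$ and a constant $b$ with
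\[
\omega_u^n=e^bG\,\omega_0^n,\qquad |u|+|b|\le C .
\]
For $0\le t\le1$ put $v=(1-t)\phi+tu$. Then $\omega_v\ge t\omega_u$, so
\[
P_\e v\le\big(|\mu|-\mu(1-t)\big)\phi+(1-\mu t)u-b-n\log t\le C-n\log t .
\]
The last step uses that the coefficient of $\phi$ is nonnegative. Since $\log t$ is integrable and $v(0)=\varphi_\e(0)$, Lemma \ref{comp} gives $\varphi_\e(1)\ge u-C\ge-C$.\QEDB

\noindent{\bf Proof of Theorem \ref{conv}:}\ \ Consider the two probability densities with respect to $\nu$
\[
\xi=\frac{\omega_\varphi^n}{V\nu}=e^{\dot\varphi-\mu\varphi},\qquad \zeta=\frac{e^{-\mu\varphi}}{\int_Me^{-\mu\varphi}d\nu}.
\]
On compact time intervals in $(0,\infty)$, the functions $\varphi$, $\dot\varphi$ and $\xi$ are bounded, and they are continuous off $D$. So (\ref{energy}) and dominated convergence give $\frac d{dt}E(\varphi)=\int_M\dot\varphi\,\xi\,d\nu$. Since $\dot\varphi-\log(\xi/\zeta)$ depends only on $t$,
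\begin{equation}\label{ding}
\frac d{dt}\mathcal F(\varphi)=\int_M\dot\varphi\,(\zeta-\xi)\,d\nu=-\int_M(\xi-\zeta)\log\frac\xi\zeta\,d\nu\le0 .
\end{equation}
By (\ref{coer}), $\mathcal F(\varphi(t))$ has a finite limit as $t\to\infty$, and there is $B$ such that $E(\varphi(t)-\sup_M\varphi(t))\ge-B$ for all $t\ge1$.

For $r\ge1$ define the restarted potential
\[
\varphi^r(t)=\varphi(r+t)-e^{\mu t}\sup_M\varphi(r),\qquad t\ge0 .
\]
It satisfies $P_0\varphi^r=0$. By Theorem \ref{unique}, it is the potential that Theorem \ref{exist} produces from $\varphi(r)-\sup_M\varphi(r)$. Lemma \ref{smooth} therefore gives $\osc_M\varphi(r+1)\le C$ for all $r\ge1$. Hence $|\varphi^r(0)|\le C$ for $r\ge2$. By Theorem \ref{exist}, the functions $\varphi^r$ with $r\ge2$ satisfy the estimates of Propositions \ref{C2} and \ref{high} for $t\in[1,2]$, uniformly in $r$.

Let $t_i\to\infty$. After passing to a subsequence, $\varphi^{t_i-1}$ converges on $[1,2]\times M$ to a function $\phi$, uniformly and in $C^\infty_{loc}$ off $D$. Let $\xi_\infty$ and $\zeta_\infty$ be the densities $\omega_\phi^n/(V\nu)$ and $e^{-\mu\phi}/\int_Me^{-\mu\phi}d\nu$. Adding a function of $t$ to a potential does not change these two densities. So (\ref{ding}) and Fatou's lemma give
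\[
\int_1^2\!\!\int_M(\xi_\infty-\zeta_\infty)\log\frac{\xi_\infty}{\zeta_\infty}\,d\nu\,dt
\le\lim_{i\to\infty}\big(\mathcal F(\varphi(t_i))-\mathcal F(\varphi(t_i+1))\big)=0 .
\]
The integrand is nonnegative and continuous on $[1,2]\times(M\setminus D)$, so $\xi_\infty=\zeta_\infty$ there. By (E), $\omega_{\phi(1)}=\omega_{KE}$. Thus a subsequence of $\omega(t_i)$ tends to $\omega_{KE}$ in $C^\infty_{loc}(M\setminus D)$, with uniformly convergent potentials. Since the sequence $t_i$ was arbitrary, the theorem follows.\QEDB

\begin{thebibliography}{99}

\bibitem{BBEGZ} R. Berman, S. Boucksom, P. Eyssidieux, V. Guedj and A. Zeriahi, \emph{K\"ahler-Einstein metrics and the K\"ahler-Ricci flow on log Fano varieties}, J. Reine Angew. Math. 751 (2019), 27--89.

\bibitem{Be} B. Berndtsson, \emph{A Brunn-Minkowski type inequality for Fano manifolds and some uniqueness theorems in K\"ahler geometry}, Invent. Math. 200 (2015), 149--200.

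\bibitem{BK} Z. B\l ocki and S. Ko\l odziej, \emph{On regularization of plurisubharmonic functions on manifolds}, Proc. Amer. Math. Soc. 135 (2007), 2089--2093.

\bibitem{BG} S. Boucksom and V. Guedj, \emph{Regularizing properties of the K\"ahler-Ricci flow}, in: An Introduction to the K\"ahler-Ricci Flow, Lecture Notes in Math. 2086, Springer, 2013.

\bibitem{CGP} F. Campana, H. Guenancia and M. P\u aun, \emph{Metrics with cone singularities along normal crossing divisors and holomorphic tensor fields}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013), 879--916.

\bibitem{Cao} H.D. Cao, \emph{Deformation of K\"ahler metrics to K\"ahler-Einstein metrics on compact K\"ahler manifolds}, Invent. Math. 81 (1985), 359--372.

\bibitem{CW} X.X. Chen and Y.Q. Wang, \emph{Bessel functions, heat kernel and the conical K\"ahler-Ricci flow}, J. Funct. Anal. 269 (2015), 551--632.

\bibitem{Di} S. Dinew, \emph{Uniqueness in $\mathcal E(X,\omega)$}, J. Funct. Anal. 256 (2009), 2113--2122.

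\bibitem{Do} S.K. Donaldson, \emph{K\"ahler metrics with cone singularities along a divisor}, in: Essays in Mathematics and its Applications, Springer, 2012, 49--79.

\bibitem{GLZ} V. Guedj, C.H. Lu and A. Zeriahi, \emph{Pluripotential K\"ahler-Ricci flows}, Geom. Topol. 24 (2020), 1225--1296.

\bibitem{GZ} V. Guedj and A. Zeriahi, \emph{Regularizing properties of the twisted K\"ahler-Ricci flow}, J. Reine Angew. Math. 729 (2017), 275--304.

\bibitem{GZb} V. Guedj and A. Zeriahi, \emph{Degenerate Complex Monge-Amp\`ere Equations}, EMS Tracts in Mathematics 26, 2017.

\bibitem{GP} H. Guenancia and M. P\u aun, \emph{Conic singularities metrics with prescribed Ricci curvature: general cone angles along normal crossing divisors}, J. Differential Geom. 103 (2016), 15--57.

\bibitem{JMR} T. Jeffres, R. Mazzeo and Y.A. Rubinstein, \emph{K\"ahler-Einstein metrics with edge singularities}, with an appendix by C. Li and Y.A. Rubinstein, Ann. of Math. 183 (2016), 95--176.

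\bibitem{K} S. Ko\l odziej, \emph{The complex Monge-Amp\`ere equation}, Acta Math. 180 (1998), 69--117.

\bibitem{LZZ} J.W. Liu, S.Y. Zhang and X. Zhang, \emph{Regularizing property of the twisted conical K\"ahler-Ricci flow}, arXiv:2406.08778.

\bibitem{LZ1} J.W. Liu and X. Zhang, \emph{The conical K\"ahler-Ricci flow on Fano manifolds}, arXiv:1402.1832.

\bibitem{LZ2} J.W. Liu and X. Zhang, \emph{The conical K\"ahler-Ricci flow with weak initial data on Fano manifold}, arXiv:1601.00060.

\bibitem{Sh} L.M. Shen, \emph{Smoothing conic K\"ahler metrics with uniformly upper bisectional curvature bound}, arXiv:1511.00183.

\bibitem{ST} J. Song and G. Tian, \emph{The K\"ahler-Ricci flow through singularities}, Invent. Math. 207 (2017), 519--595.

\bibitem{TZ} G. Tian and X.H. Zhu, \emph{Properness of log $F$-functionals}, arXiv:1504.03197.

\bibitem{Ts} H. Tsuji, \emph{Existence and degeneration of K\"ahler-Einstein metrics on minimal algebraic varieties of general type}, Math. Ann. 281 (1988), 123--133.

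\bibitem{W} Y.Q. Wang, \emph{Smooth approximations of the conical K\"ahler-Ricci flows}, arXiv:1401.5040.

\bibitem{Yao} C.J. Yao, \emph{Existence of weak conical K\"ahler-Einstein metrics along smooth hypersurfaces}, arXiv:1308.4307.

\bibitem{Yau} S.T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation, I}, Comm. Pure Appl. Math. 31 (1978), 339--411.

\end{thebibliography}

\end{document}
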